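# Miranda-Persson's problem beyond K3 surfaces: extremal elliptic surfaces with trivial Mordell-Weil group

Claude

*Autonomous unpublished manuscript*

## §0.- Introduction

Let $f:X\to\mathbf P^1$ be a semi-stable elliptic surface with a section and with singular fibers $I_{n_1},\dots,I_{n_s}$, $s\ge1$. Write $MW(f)$ for its Mordell-Weil group and put $\chi=\chi(\mathcal O_X)$. Then $\sum n_i=12\chi$ and $h^{1,1}(X)=10\chi$, while the section and the fiber components span a lattice of rank $2+12\chi-s$. Hence $f$ is *extremal* (maximal Picard number, finite $MW(f)$) exactly when $s=2\chi+2$. Accordingly, a *configuration* will be an unordered tuple $[n_1,\dots,n_s]$ of positive integers with $s$ even and $\sum(6-n_i)=12$.

Miranda and Persson asked what the configuration says about $MW(f)$ and about $f$. The answer for $\chi=1$ is in [B], [MP1]. For $\chi=2$ they found the 112 configurations that occur and most of the groups [MP2], [MP3]. Artal Bartolo, Tokunaga and Zhang [ATZ] settled the remaining 17 cases, largely by deciding when the trivial group occurs, and they proved uniqueness of $f$, with one exception, when $\sharp MW(f)\ge4$. The $K3$ case was completed in [SZ] and [Sh]; see also [K] for non-uniqueness.

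The lattice-theoretic classifications use the surjectivity of the period map, which fails for $\chi\ge3$. The closest published results for large $\chi$ that we know concern cubic planar maps. There one fixes finitely many faces and adds many hexagons [E], [J], or many pentagons and heptagons [DGMS]. The Mordell-Weil group is not considered.

Our purpose is to decide, for general $\chi$ and fibers of arbitrary size, (i) when the trivial group occurs, and (ii) whether the surface is then unique.

**Definition 0.1.** A tuple is *admissible* if the following hold.

(a) For each $p\in\{2,3,5\}$, at least four entries are prime to $p$.

(b) If exactly four entries are odd and none is $\equiv2\pmod4$, then the number of entries $\equiv3,4,5\pmod 8$ is even.

(c) If exactly four entries are prime to $5$, their product is $\equiv\pm1\pmod5$. If exactly five are, their Legendre symbols modulo $5$ are not all equal.

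**Theorem 0.2.**

(1) *The configuration of an extremal semi-stable elliptic surface over $\mathbf P^1$ with $MW(f)=(0)$ is admissible.*

(2) *For every $N$ there is a constant $C$ with the following property. Let $[n_1,\dots,n_s]$ be an admissible configuration such that*

$(\ast)$ *for each $m\in\{2,3,4,5\}$, at least $C$ entries are different from $m$.*

*Then it is the configuration of at least $N$ pairwise non-isomorphic extremal semi-stable elliptic surfaces over $\mathbf P^1$ with $MW(f)=(0)$.*

One would like to replace $(\ast)$ by "$\chi$ is large". That statement is false.

**Theorem 0.3.** *For $t\ge1$, the configuration $[1,2,\dots,2,8t+1,8t+1,8t+1]$, with $6t-2$ entries $2$, is admissible. It does not occur, with any Mordell-Weil group.*

*Remark 0.4.* (1) Condition $(\ast)$ bounds no entry, and it allows all but four entries to be divisible by $2$, $3$, $4$ or $5$. So each of (a), (b), (c) is a real restriction in the range of the theorem.

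(2) Conditions (a), (b) and the first half of (c) are counterparts of the length and discriminant criteria of [MP2]. For instance, (b) excludes the trivial group for $[1,1,1,1,4,16]$, as in [ATZ, Lemma 3.2].

(3) We do not compute $C$. We do not classify the configurations violating $(\ast)$, nor the non-trivial groups.

In §1 we translate the problem into one about triangulations, and prove Theorem 0.2 (1) and Theorem 0.3. §2 contains three constructions. Theorem 0.2 (2) is proved in §3 for bounded entries and in §4 for unbounded entries.

**Conventions.** The ground field is $\mathbf C$. A *triangulation* is an oriented sphere glued from triangles, loops and multiple edges being allowed. The *degree* of a vertex is its number of corners. The *curvature* of a degree or entry $n$ is $6-n$. By Euler's formula, a triangulation has total curvature $12$.

## §1.- Preliminaries

### 1.-Triangulations and elliptic surfaces

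A triangulation $\Delta$ is the same thing as a covering $J:\mathbf P^1\to\mathbf P^1$, unramified outside $0,1728,\infty$, with all indices $3$ over $0$ and all indices $2$ over $1728$. The orders of the poles are the degrees. It also corresponds to a torsion-free subgroup $\Gamma_\Delta\subset PSL_2(\mathbf Z)$ of genus zero, up to conjugacy.

By the Riemann-Hurwitz formula, the $j$-map of an extremal semi-stable surface is such a covering (cf. [K]). Conversely, take an elliptic surface with $j$-map $J$ and twist it until at most one fiber is of type $I_n^*$. If $\Delta$ has an even number of vertices, no such fiber is left, since the Euler number is divisible by $12$. Non-isomorphic triangulations give non-isomorphic elliptic surfaces.

The finite group $MW(f)$ has an element of prime order $p$ if and only if the monodromy fixes a non-zero vector modulo $p$. Call $\Delta$ *$p$-free* if $\Gamma_\Delta$ fixes no point of $\mathbf P^1(\mathbf F_p)$. The monodromy is generated by unipotent elements, so $MW(f)=(0)$ if and only if $\Delta$ is $p$-free for all $p$. We then call $\Delta$ a *solution* of its configuration.

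**Lemma 1.1.** *Suppose that an arc joins two vertices of degrees prime to $p$ and lifts to a path between the cusps $a/b$ and $c/d$, with $p\nmid ad-bc$. Then $\Delta$ is $p$-free.*

*Proof.* Each of the two local monodromies has a unique fixed point in $\mathbf P^1(\mathbf F_p)$, and these points differ. Q.E.D.

We have $|ad-bc|=1$ for an edge. It is $2$ for a *long diagonal*, the arc joining the opposite corners of two adjacent triangles.

### 2.-Platonic holonomy

For $2\le m\le5$, let $P_m$ be the regular triangulation of the round sphere with all degrees $m$; thus $P_2$ has two faces. Its rotation group is $G_m=PSL_2(\mathbf Z/m)$. An *axis* is a diameter through a vertex. The axes form $\mathbf P^1(\mathbf F_p)$, where $p$ is the prime dividing $m$.

Give every triangle of $\Delta$ the shape of a face of $P_m$. We get a spherical metric with cone angles $2\pi n_i/m$, whose holonomy is $\Gamma_\Delta$ modulo $m$. This is the coloring monodromy of Fisk and Izmestiev [I]. Conversely, a spherical cone metric with holonomy in $G_m$, whose cone points develop to vertices, defines a triangulation by pull-back.

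Regard a vertex $o$ of $P_m$ as an imaginary unit quaternion and put $q_o=\cos(\pi/m)+o\sin(\pi/m)$. Let $o_i$ be the developed image of the $i$-th vertex of $\Delta$ along a standard system of paths. The canonical lift of the holonomy to $SU(2)$, constructed in [MoP, §2.1], sends the $i$-th loop to $-q_{o_i}^{n_i}$. Hence
$$\prod_i\bigl(-q_{o_i}^{n_i}\bigr)=1.\tag{1}$$
We also note that
$$q_{o_1}\cdots q_{o_m}=-1\ \Longrightarrow\ o_1=\dots=o_m,\tag{2}$$
because the partial products form a path of length $\pi$ from $1$ to $-1$ in $S^3$.

*Proof of Theorem 0.2 (1).* Modulo $p$, the entries $n_1,\dots,n_k$ prime to $p$ give transvections $M_ix=x+n_i\langle v_i,x\rangle v_i$ with product $1$. The $v_i$ are not all proportional, so we may assume $\langle v_1,v_2\rangle\ne0$. Then
$$\operatorname{tr}M_1M_2=2-n_1n_2\langle v_1,v_2\rangle^2\ne2,$$
and so $k\ge4$. If $k=4$, comparison with $\operatorname{tr}M_3M_4$ shows that $n_1n_2n_3n_4$ is a square modulo $p$.

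Suppose that $p=k=5$ and that the symbols agree. The $M_i$ are then conjugate in $SL_2(\mathbf F_5)$. The two classes of elements of order $5$ are exchanged by an automorphism, so some isomorphism with the binary icosahedral group takes each $M_i$ to an element $-q_{o_i}$. By (2) the $M_i$ are equal, a contradiction.

For (b), take $m=4$. If $n$ is odd, $q_o^n=\varepsilon q_{\pm o}$, and if $4\mid n$, $q_o^n=\varepsilon$. Here $\varepsilon=-1$ exactly when $n\equiv3,4,5\pmod8$, and $\varepsilon=1$ otherwise. If (b) fails, (1) and (2) show that the holonomy fixes an axis, so $\Delta$ is not $2$-free. Q.E.D.

**Lemma 1.2.** *Let $E$ be an admissible tuple with an even number of entries and with sum divisible by $12$, and let $2\le m\le 5$. One can order $E$ and choose vertices $o_i$ satisfying* (1) *so that the corresponding rotations have no common invariant axis.*

*Proof.* We split $E=E_1\sqcup E_2$, each part containing an entry prime to $m$. For $m=4,5$ we also attach signs to the entries. It suffices to make both signed sums divisible by $m$ and their total divisible by $2m$. Indeed, we then use $\pm o$ on $E_1$ and $\pm o'$ on $E_2$, where $o,o'$ have different axes.

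For $m=2$, let $E_1$ consist of two odd entries. For $m=3$, let it consist of two or three entries prime to $3$ with sum divisible by $3$.

For $m=5$, let $E_1$ consist of two entries with the more frequent Legendre symbol, with cancelling signs. Two entries with equal symbols, three with unequal symbols, and any four or more units have a signed sum $\equiv0\pmod5$. By (c) this covers $E_2$. The total is even.

For $m=4$, let $E_1$ consist of two odd entries, and choose signs making both sums divisible by $4$. The total changes by $4$ modulo $8$ if we reverse the sign of an entry $\equiv2\pmod4$, or of two odd entries of $E_2$ with equal signed residues modulo $4$. If neither is possible, we are in the situation of (b), which says precisely that the total is divisible by $8$. Q.E.D.

### 3.-Digons

Cutting a triangulation along an embedded arc with distinct end vertices gives a *digon*. Its *angles* are the degrees of the two ends. It can be inserted in any arc, possibly a loop, of the same *shape*, that is, crossing the triangles in the same pattern. Its angles are then added to the degrees at the ends of that arc.

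An *$m$-bubble* is a digon cut from $P_m$; its angles are $(m,m)$. A *leaf* is cut from $[1,1,4]$ along an edge with ends of degrees $4$ and $1$. Its angles are $(4,1)$, and its interior vertex has degree $1$.

Inserting a digon does not decrease the holonomy group in $G_m$ if one of its angles is divisible by $m$, since loops may cross it near that end. The same holds for any digon inserted in an arc with distinct ends of degrees divisible by $m$, since loops may be pushed off that arc.

A pair $(j,n)$ with $j\le5$, $n\ge7$ is *special* if $j\in\{4,5\}$ and $j\mid n$. Otherwise it is *ordinary*. For a special pair, a *step* inserts $n/j-1$ bubbles in an edge joining two vertices of degree $j$. It creates two vertices of degree $n$. The last bubble offers at least two different edges for the next step.

*Proof of Theorem 0.3.* Admissibility is immediate. Suppose that a triangulation exists. A vertex of degree $2$ is the interior vertex of a $2$-bubble, and two such vertices are adjacent only in $P_2$. So we can remove the $6t-2$ bubbles one after another.

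There remain four vertices of odd degree, one of them of degree $1$. By [B] the degrees are $[1,1,1,9]$ or $[1,1,5,5]$. Thus a second vertex $v$ now has degree $1$, and its only neighbor $u$ has degree at least $5$. Every bubble at $v$ also ends at $u$. So originally $\deg u>\deg v$, although both degrees were $8t+1$. Q.E.D.

## §2.- Three constructions

### 1.-Flat triangulations

**Proposition 2.1.** *Let $E$ have total curvature $12$, at least four odd entries, at least four entries prime to $3$, and at least five entries not divisible by $6$. Let $Y$ be a flat cone sphere with angles $\pi n_i/3$, $n_i\in E$, and let $\epsilon>0$. For all large $Q$ there is a $2$-free and $3$-free triangulation with $Q+2$ vertices, whose degrees are $E$ and $6$'s. After scaling, its equilateral metric is $(1+\epsilon)$-bi-Lipschitz to $Y$, the vertices of $E$ corresponding to the cone points.*

Such spheres $Y$ exist, and their similarity classes form a family of positive dimension [Tr].

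*Proof.* We use Thurston's area form [Th]. Put $\zeta=e^{\pi i/3}$, $\mathcal O=\mathbf Z[\zeta]$ and $\theta=\sqrt{-3}$. The holonomy of $Y$ consists of rotations $g_i(z)=c_i+\zeta^{n_i}(z-c_i)$ with product $1$. This relation reads
$$\sum a_ic_i=0,\qquad a_i=\zeta^{n_1+\dots+n_{i-1}}(1-\zeta^{n_i}).$$
Every nearby point $c$ of this hyperplane comes from a nearby cone sphere: move the vertices of a geodesic triangulation of $Y$. Let $\Lambda$ be the lattice of points of the hyperplane with coordinates in $\mathcal O$. If a cone sphere has $c\in\Lambda$, the triangular lattice pulls back to a triangulation.

Put $x_i=g_1\cdots g_i(0)$ and $y_i=g_1\cdots g_{i-1}(c_i)$. Then $x_i-x_{i-1}=a_ic_i$, and $x_0,y_1,x_1,y_2,\dots$ is the developed boundary of a fundamental polygon. Define
$$B(c,c')=\sum_i\bar y_i\,a_ic'_i=\sum_{h<i}\overline{a_hc_h}\,a_ic_i'+\sum_i(1-\zeta^{n_i})\bar c_ic'_i .$$
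This form is skew-Hermitian on the hyperplane. Half the number of triangles is the integer $Q(c)=-B(c,c)/\theta$.

Let $\mathfrak p$ be a prime of $\mathcal O$ and put $I=\{i:a_i\notin\mathfrak p\}$. By hypothesis $|I|\ge4$. The functional $B(c,\cdot)$ vanishes modulo $\mathfrak p$ exactly when the $y_i$, $i\in I$, are all congruent. So $B$ has rank $|I|-2\ge2$ modulo $\mathfrak p$. In the same way its rank over $\mathbf C$ is at least $3$.

For $p\ne3$, the quadratic form $Q(c)$ therefore has rank at least $4$ modulo $p$. By Hensel's lemma it represents every element of $\mathbf Z_p$ by a vector with $B(c,\cdot)\not\equiv0$. For $p=3$, take $c,c'$ with $B(c,c')$ a unit. Then
$$Q(c+\theta\lambda c')=Q(c)+\operatorname{Tr}(u\lambda)+3|\lambda|^2Q(c')$$
with $u$ a unit, and this takes every value in $\mathbf Z_3$.

We now use [Sa, Theorem 1.2]. It says that a non-degenerate integral form in at least five variables represents every large integer $Q$ by a vector $c$ in a given residue class, with $c/\sqrt Q$ in a given neighborhood of a point of the real quadric, provided that $p$-adic solutions in that class exist for all $p$. Apply it to $\Lambda$ modulo its radical, with modulus $6$, and lift the result. We get a triangulation close to $Y$ for which $B(c,\cdot)$ is non-zero modulo $\theta$ and modulo $2$.

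Its holonomy has no fixed point in $\mathcal O/\theta$ or in $\mathcal O/2$. These two actions of $PSL_2(\mathbf Z)$ are its actions on $\mathbf P^1(\mathbf F_2)$ and $\mathbf P^1(\mathbf F_3)$. Q.E.D.

### 2.-Bars

A *row* of length $\ell$ consists of $\ell$ distinct vertices of degree $6$, consecutive on a straight line. Slit its $\ell-1$ edges. A *$(j,n)$-bar* is a filling of the slit which replaces the row by vertices of degrees $j$ and $n$ and changes no other degree. The idea of trading patches of hexagons is taken from [DGMS], where $(j,n)=(5,7)$.

**Lemma 2.2.** *Every ordinary pair $(j,n)$ has either a bar of length $2$ or two bars of coprime lengths. For one of these bars, the number of new vertices differs from the length. A triangulation containing this bar, or both bars, is $p$-free for all $p\ge5$.*

*Proof.* We construct bars whose vertices of degree $n$ have a perfect matching by edges. Inserting a $j$-bubble in each matching edge replaces $n$ by $n+j$. For $j=1$, two opposite leaves replace $n$ by $n+5$. The unchanged row of length $2$ serves as a starting point with $n=6$. This leaves the twelve pairs of Table 2.3.

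We fill the slit symmetrically under its half-turn. So we record only half of the hole, as the cyclic word giving the number of corners already present at each vertex. The initial word is $6\,3^{\ell-2}$. The arrow $\to_d$ completes the bracketed vertex $t$ to degree $d$, as follows.

- If $d>t$, add a fan of triangles: $x[t]y$ becomes $(x+1)\,2^{d-t-1}(y+1)$. The two-letter word $[t]y$ becomes $(y+2)\,2^{d-t-1}$, and the one-letter word $[t]$ becomes $3\,2^{d-t-3}$.
- If $d=t$, glue the two sides at that vertex: $x[t]y$ becomes the letter $x+y$.

The arrow $\to_+$ attaches a leaf (if $j=1$) or a $2$-bubble (if $j=2$) to a side. When a single letter $j$ or $n$ is left, we glue the two remaining sides of the hole.

**Table 2.3**

| $(j,n)$ | $\ell$ | filling |
|---|---|---|
| (1,7) | 5 | 3[6]33 →₇ [4]43 →₇ 4225 →₊ 42[6]6 →₇ 43[7] →₇ 7 |
| | 7 | 3[6]3333 →₇ [4]4333 →₇ 422533 →₊ 43[6]533 →₇ 44[6]33 →₇ 4[5]43 →₇ [5]253 →₇ 4235 →₊ 5[6]35 →₇ [6]45 →₇ 5[6] →₇ 7 |
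| (1,8) | 3 | 3[6] →₈ [5]2 →₈ 422 →₊ [8]32 →₈ [5] →₈ 3 →₊ 8 |
| | 4 | 3[6]3 →₈ 424 →₊ 5[6]4 →₈ 625 →₊ [7]65 →₈ [7]6 →₈ 8 |
| (1,9) | 2 | [6] →₉ [3] →₉ 3222 →₊ 7322 →₊ 8722 →₊ 8[8]62 →₉ [9]72 →₉ 9 |
| (1,10) | 2 | [6] →₁₀ 32 →₊ [7]3 →₁₀ 522 →₊ [9]32 →₁₀ 43 →₊ 84 →₊ [9]8 →₁₀ (10) |
| (2,7) | 5 | 3[6]33 →₇ 443 →₊ 4[6]5 →₇ 5[6] →₇ 7 |
| | 6 | 3[6]333 →₇ 4433 →₊ [6]633 →₇ 4[7]3 →₇ 7 |
| (3,7) | 5 | 3[6]33 →₇ [4]43 →₇ 42[2]5 →₃ 43[6] →₇ [5]4 →₇ [6]2 →₇ [4] →₇ 3 |
| | 7 | 3[6]3333 →₇ 44[3]33 →₃ 4[7]3 →₇ 7 |
| (3,8) | 5 | 3[6]33 →₈ 4[2]43 →₃ [5]53 →₈ 42[2]6 →₃ 43[7] →₈ [5]4 →₈ 6[2]2 →₃ [7]3 →₈ [5] →₈ 3 |
| | 7 | 3[6]3333 →₈ 4[2]4333 →₃ 55[3]33 →₃ 5[8]3 →₈ 8 |
| (4,7) | 5 | 3[6]33 →₇ 4[4]3 →₄ 7 |
| | 8 | 3[6]33333 →₇ [4]43333 →₇ [4]225333 →₄ [5]2533 →₇ [4]2353 →₄ [5]35 →₇ [6]24 →₇ 5[3] →₄ 7 |
| (4,9) | 3 | 3[6] →₉ 5[2]2 →₄ 62[3] →₄ 7[3] →₄ 9 |
| | 4 | 3[6]3 →₉ [4]224 →₄ 6[2] →₄ [8]2 →₉ 4 |
| (5,7) | 5 | 3[6]33 →₇ 4[4]3 →₅ 5[4] →₅ 7 |
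| | 7 | 3[6]3333 →₇ [4]4333 →₇ 422[5]33 →₅ 42[5]3 →₅ [4]5 →₅ 7 |
| (5,8) | 7 | 3[6]3333 →₈ 42[4]333 →₅ 43[4]33 →₅ 44[4]3 →₅ 4[5]4 →₅ 8 |
| | 10 | 3[6]3333333 →₈ 42[4]333333 →₅ 43[4]33333 →₅ 44[4]3333 →₅ 45[4]333 →₅ 46[4]33 →₅ 4[7]43 →₈ 5[5]3 →₅ 8 |
| (5,9) | 3 | 3[6] →₉ [5]22 →₅ [4] →₉ [3]22 →₅ [3]23 →₅ [4]23 →₅ [4]3 →₅ 5 |
| | 8 | 3[6]33333 →₉ 422[4]3333 →₅ 423[4]333 →₅ 424[4]33 →₅ 42[5]43 →₅ [4]63 →₅ 7[4] →₅ 9 |

In each line, list the vertices of degree $n$ in order of completion. The first is adjacent to the second, the third to the fourth, and so on. If one is left over, it is the final letter, which is adjacent to its image under the half-turn. This gives the matching.

No vertex is left over when $j=2$. Hence all bars derived from the table remain symmetric about the midpoint of an edge, and they have an even number of new vertices. One of two coprime lengths is odd, and a bar of length $2$ has more than two new vertices. This proves the second assertion.

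The loop around the slit has monodromy $\pm M^2$, where $M$ is the product of the matrices $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ over the letters of the initial word. The traces $\tau_\ell$ of $M$ satisfy $\tau_2=6$, $\tau_3=16$ and $\tau_{\ell+1}=3\tau_\ell-\tau_{\ell-1}$. So $\tau_\ell$ is twice the $2\ell$-th Fibonacci number.

If the triangulation is not $p$-free, every product of unipotent local monodromies has trace $2$ modulo $p$. For $\ell=2$ this gives $\pm34\equiv2$, so $p\le3$. For the other bars, let $A$ be the product over one half and let $S$ be the half-turn, so that $S^2=-1$. The full product is $ASAS^{-1}=-(AS)^2=-M^2$, of trace $2-\tau_\ell^2$. Thus $p\mid\tau_\ell$. But $\gcd(\tau_\ell,\tau_{\ell'})=2$ for coprime $\ell,\ell'$. Q.E.D.

### 3.-Spherical skeleta

Fix $m$, $E$ and the $o_i$ as in Lemma 1.2. Mark points $v_i$ on a sphere, and let the holonomy at $v_i$ be the rotation $g_i$ by $2\pi n_i/m$ about $o_i$. Transport along an arc between marked points gives two vertices of $P_m$, one for each end. The arc is *good* if they have different axes.

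**Lemma 2.4.** *Given integers $x_i\ge0$ with even sum, there are disjoint embedded good arcs with exactly $x_i$ ends at $v_i$.*

*Proof.* No axis is invariant, so the ends can be paired by immersed good arcs. Choose such a system with the fewest crossings.

At a crossing of two arcs, let $\alpha\ne\beta$ and $\alpha'\ne\beta'$ be the four transported axes. The two smoothings realize the two other pairings, and at least one of them pairs distinct axes twice.

At a self-crossing, let $g$ be the holonomy of the loop, so that $g\alpha\ne\beta$. Omitting the loop gives a good arc unless $\alpha=\beta$. Reversing it gives a good arc unless $\alpha=g\beta$. These two equalities cannot both hold. So there are no crossings. Q.E.D.

Collecting parallel arcs, we get at most $3|E|$ arcs with *weights*. An arc in a triangulation is *short* if it is an edge, or if $m=5$ and it is a long diagonal.

**Lemma 2.5.** *Let $\Sigma$ be a non-empty system of at most $3|E|$ disjoint good arcs, and call their ends* hosts*. Let $\lambda\ge1$ bound the entries of the other marked points. There is a triangulation, $p$-free for $p\mid m$, whose vertices are the $v_i$, some number $t$ of* centers *of degree $2m$, and vertices of degree $m$, with the following properties.*

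(i) *A non-host $v_i$ has degree $n_i$. A host has degree $d_i\equiv n_i\pmod m$, and $\sum_{\rm hosts}(n_i-d_i)/m\equiv t\pmod2$.*

(ii) *$t=O(1)$ and $d_i=O(\lambda)$, with constants depending only on $|E|$.*

(iii) *$\Sigma$ is part of a connected graph of short arcs on the hosts. Each center is joined to a host by an edge, and each non-host with $n_i\ge m$ by a short arc. All these arcs are disjoint.*

*Moreover, suppose that $m\nmid n$, and let $T$ be a multiple of $2m$, large in terms of $|E|$. Then one can include $T$ further vertices of degree $n$ so that $t=0$ and every host has a loop admitting an $m$-bubble. The constants then depend also on $n$ and $T$.*

*Proof.* A path from a marked point to the middle of a good arc can be continued along that arc to one of its ends so as to become good. In this way we enlarge $\Sigma$ to a connected graph on the hosts. In the same way we join each non-host $v_i$ with $m\nmid n_i$ to a host by a good *stem*, which we enclose in a loop. The ends of this loop develop to distinct points $x$ and $g_ix$.

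Assign to each arc and loop a shortest geodesic between its developed ends. For a good arc this geodesic is short. It remains to fill the complementary regions.

Any three distinct points, in a given cyclic order, are the vertices of an ideal triangle in a round disc. By attaching crescents, as in Thurston's grafting, we can turn its sides into any prescribed circular arcs. We fill the loop around $v_i$ with the ideal triangle $(o_i,x,g_ix)$ and a crescent of angle $2\pi n_i/m$ between $o_i$ and $g_ix$, closing up by $g_i$. If $n_i\ge m$, this crescent contains a short arc.

Every other region is a polygon whose consecutive corners develop to distinct points. Cut off triangles with three distinct developed vertices as long as possible. What is left is a digon, filled by a crescent, or a polygon alternating between two points $x,y$. Cut the latter into quadrilaterals. Fill each of them, up to crescents, by the double cover of the sphere slit from $x$ to $y$, branched at a neighbor of $x$ off the slit. The branch points are the centers.

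For a non-host with $m\mid n_i$, insert a bubble in an arc of $\Sigma$. Take a new vertex adjacent to a host, and raise its degree to $n_i$ by bubbles on that edge.

The resulting metric has the prescribed holonomy and defines a triangulation. Equation (1) holds both for $E$ and for this triangulation. Increasing a degree by $m$ changes the sign of its factor, and a center contributes $-1$. This gives (i). Assertions (ii) and (iii) follow from the construction.

For the last statement, consider an end $x$ of a side $xy$ of a good arc between hosts. Place there $2m$ new marked points with entry $n$ and developed image $y$, with stems ending at $x$. Their factors in (1) multiply to $1$. Do this at least once for every such end. Every host now has a loop, and every polygon has at least three distinct developed corners. Such a polygon can be cut entirely into triangles with distinct developed vertices: use a fan if some point occurs only once, and otherwise cut off any such triangle and repeat. Q.E.D.

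## §3.- Configurations with bounded entries

Suppose that Theorem 0.2 (2) fails for some $N$. There is then a sequence of admissible configurations $D$, each with fewer than $N$ solutions, in which the number of entries different from $m$ tends to infinity for $m=2,3,4,5$.

We pass to subsequences freely. All estimates refer to the sequence, and $c$ denotes positive constants. We may assume that the multiplicity of each integer is either eventually constant or tends to infinity. In the second case the integer is *abundant*.

We shall reduce $D$ to a *core* $E$ with a bounded number of entries, using the following observation.

(3) Suppose that $E$ is obtained from $D$ by deleting batches of $120$ entries congruent modulo $120$, and that it keeps at least six entries of each class affected. Then $E$ satisfies the hypotheses of Lemma 1.2.

To count solutions we *root* them, that is, we mark a corner. A solution has $12\chi$ corners.

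In this section the entries are bounded. By Euler's formula, an integer $\le5$ is abundant if and only if an integer $\ge7$ is. Dividing proportionally, we distribute all but boundedly many entries $\ne6$ into *lots* of curvature zero. There is one lot for each pair $(j,n)$ of abundant integers with $j\le5$, $n\ge7$, and every lot is unbounded.

### 1.-The case $D=[1,1,5,5,6,\dots,6]$

By (a) and Euler's formula, this is the only admissible configuration with fewer than five entries not divisible by $6$. Indeed, the four such entries must have residues $1,1,5,5$, so they have curvature at most $12$.

The triangulation $[1,1,5,5]$ has a flat cylinder of period $1$ between its two loops. Multiply its developing map by a primitive vector $z\in\mathcal O$ prime to $6$. Lengthening the cylinder by a lattice vector $w$ adds $\det(z,w)$ vertices, and this can be any positive integer.

The rotation centers at two cone points of degrees $1$ and $5$ differ by $z$. So the result is $2$-free and $3$-free, as in Proposition 2.1. Two adjacent vertices of degree $6$ take care of $p\ge5$. For large $\chi$, we get $N$ different solutions from $N$ values of $|z|$, a contradiction.

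### 2.-The other cases where $6$ is abundant or some lot is ordinary

Cut the special lots into steps. Cut each ordinary lot into bars, using each of its one or two bars the same even number of times. If $6$ is abundant, regard the $6$'s as one more lot, cut into *trivial* bars of length $2$. The rest is the core $E$. We keep in it at least ten copies of each abundant integer.

A vertex of degree $2$ with one ring of $6$'s has boundary word $2323$, as do two adjacent vertices of degree $4$. With two rings it has boundary word $233233$, as does a rhombus of four vertices of degree $5$. If $j=4$ (resp. $j=5$) occurs in a special lot, replace two $4$'s (resp. four $5$'s) of $E$ by an entry $2$. At the end we undo this substitution, using up the two (resp. six) vertices of the rings. This provides an edge on which all the steps with that $j$ can be started.

Let $H$ be the total length of the bars, and $H'$ that of the non-trivial ones. We need a triangulation with degrees $E$ and $6$'s whose vertices outside $E$ and these rings are exactly covered by rows for our bars. This determines $Q$, and $E$ satisfies the hypotheses of Proposition 2.1.

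The monodromy modulo $2$ and $3$ is trivial at vertices of degree $6$. So it is still generated by loops avoiding the slits and the substituted discs. For $p\ge5$ we use Lemma 2.2, or two adjacent $6$'s. Every such covering therefore gives a solution.

Suppose first that $H'=o(\sqrt H)$. Apply Proposition 2.1 and put all non-trivial bars in one row. Its length is negligible compared with the diameter. Hence $N$ non-similar spheres $Y$ give $N$ different solutions if $\epsilon$ is small.

Now let $H'\ge c\sqrt H$. The lot of greatest total length is called *leading*; each of its bars occurs at least $cH$ times. Fix a large prime $k$. By the second assertion of Lemma 2.2, we can move a bounded even number of bars into the core so that $k^2\mid Q$. Apply Proposition 2.1 to $Q/k^2$, and subdivide every triangle into $k^2$ triangles. This multiplies the developing map by $k$, so it preserves $2$- and $3$-freeness.

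*The leading bars have coprime lengths $\ell,\ell'$.* The interior vertices of a large triangle form an array $x+y+z=k-3$, with $x,y,z\ge0$. Choose nearly equal $\alpha,\beta,\gamma$ with sum $k-2$. The array is the disjoint union of the trapezoid $\{x<\alpha,\ y\ge\beta\}$ and its two cyclic analogues. Each trapezoid is a union of rows of length at least $k/3-2$.

The interior of a large edge is a row too, and each old vertex of degree $6$ can be appended to such a row. Removing the rings only shortens some rows at their ends. So we must cover $O(H/k)$ rows of length at least $k/4$.

Place the non-leading bars greedily, leaving in each row a segment of length at least $\ell\ell'$. They fit for large $k$, since the loss is bounded in each row. Each remaining segment has length $u\ell+u'\ell'$, where $u$ can be varied in increments of $\ell'$ from $u<\ell'$ until $u'<\ell$. The required total of the $u$'s has the right residue, because the total lengths agree. It lies in the attainable range, because both leading bars occur at least $cH$ times.

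*The leading bar has length $2$.* Around each core vertex of degree $d$ remove the first four rings. Their $10d$ vertices form a spiral path, which can be covered by leading bars, also when its first two or six vertices are omitted.

In each large triangle remove a triangular array with an even number of vertices, at distance between $12$ and $14$ from the sides. Run through it row by row along a path. Place the non-leading bars two at a time, at even positions on the straight parts of these paths. Cover the rest of the paths by leading bars. There is room, since the arrays contain $H-O(H/k)$ vertices.

The remaining vertices span a simple plane graph $G$ of even order. Its faces are triangles and disjoint holes bounded by chordless cycles. Two faces meet in at most a vertex or an edge, so $G$ is $3$-connected. We finish as in [Su]. If a vertex set $S$ disconnects $G$, each component of $G-S$ has at least three neighbors in $S$. Each vertex of $S$ meets at most three components, since its neighbors lie on a hexagon. So there are at most $|S|$ components, and $G$ has a perfect matching by Tutte's theorem. We put the remaining leading bars on it.

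*Counting.* We can include $c\sqrt H$ independent binary choices, using the longest ordinary lot.

If it has two bars, place that many adjacent couples of them along with the non-leading bars. The two orders of a couple give different fillings. Indeed, record for each edge of a bar, and for the next edge of the row, whether its two sides are glued to each other. This word is not constant, and non-constant words of coprime lengths do not commute.

If it has a bar of length $2$, so does the leading lot. Remove that many rhombi of four vertices as further holes, at most one in the margin of each large triangle. Each rhombus is covered by two bars in two ways. In one filling a strip of two triangles joins one pair of opposite sides, and in the other such a strip joins the other pair. A filling with both strips would be the original rhombus, so the two fillings differ.

Each step also offers two choices. Altogether there are $2^{c\sqrt\chi}$ rooted solutions. This exceeds $12\chi N$, a contradiction.

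### 3.-The case where $6$ is not abundant and all lots are special

Let $m\in\{4,5\}$ be the largest abundant integer $\le5$, and let $n=\kappa m$, $\kappa\ge2$, be abundant. Cut each lot into a multiple of $120$ steps.

If both $4$ and $5$ are abundant, set aside also $120$ modified $(5,n)$-steps. In these, one bubble is replaced by the snub disphenoid $[4,4,4,4,5,5,5,5]$, cut along an edge joining two $5$'s. This digon contains an edge joining two $4$'s and an edge joining two $5$'s.

The core $E$ can be chosen as in (3). It suffices to find a triangulation, $p$-free for $p\mid m$, with two adjacent vertices of degree $m$, whose degrees other than $m$ are those of $E$ and an even number of further $n$'s. For then we perform the steps, omitting boundedly many, and the number of $m$'s is correct by Euler's formula. Lemma 1.1 handles $p\nmid m$, and the steps give $2^{c\chi}$ rooted solutions.

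Take an entry $m$ of $E$ as the only host, with one good loop from Lemma 2.4, and apply Lemma 2.5. Raise the $t$ centers to degree $n$ by bubbles towards the host. By (i), the host now has degree $hm$ with $h-1\equiv t(\kappa-1)\pmod2$. A bubble on the loop adds $2$ to $h$. So we can arrange that
$$h=1+b(\kappa-1),\qquad b\equiv t\pmod 2 .$$
It remains to trade the host for $b$ vertices of degree $n$.

We use a covering $\beta$ of the $j$-line, of degree $13$ or $31$. It is the quotient of a $G_m$-equivariant rational map of the kind studied in [DM]. Start with a triangle divided by its rotation of order $3$, whose boundary word is $1$, and fill as in Table 2.3:

- $m=4$: 1 → 31 →₊ [7]2 →₈ 4, where the first arrow attaches one triangle;
- $m=5$: [1] →₅ 3[2] →₅ 522 →₊ [9]32 →₁₀ [4]3 →₅ 5.

Finally fold the last side in half. Then $\beta$ is ramified like a triangulation, except for one simple point over $0$ and one over $1728$. It has one simple pole and one pole of order $2m$, and its other poles have order $m$.

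Let $J$ be the covering of a triangulation, possibly with one extra ramification point of index $\kappa$ over a fourth value. Identify the target of $J$ with the source of $\beta$ by an oriented homeomorphism. Let it take $0,1728,\infty$ to the three simple points, and the fourth value to a pole of order $m$. Then $\beta\circ J$ is a triangulation. The old vertices keep their degrees, the extra point becomes a vertex of degree $n$, and the other new vertices have degree $m$ or $2m$.

The vertices over the pole of order $2m$ are paired by disjoint arcs through the preimages of the folding point. These arcs are long diagonals if $m=4$, and they cross a straight strip of four triangles if $m=5$. Both shapes embed in $P_m$ and join antipodal vertices. So bubbles raise these vertices to degree $n$ in pairs.

The holonomy remains $G_m$. Indeed, $\beta$ induces an endomorphism of the $(2,3,m)$ triangle group whose image contains elements of orders $3$ and $m$, so it is an automorphism.

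Near the host, $J$ has the form $z^{hm}$. Replace it there by $P(z)^m$, where $P(0)=0$, $P'(z)=hz^{h-\kappa}(z-\epsilon)^{\kappa-1}$, and $\epsilon\neq0$ is small. This lowers $h$ by $\kappa-1$, adds vertices of degree $m$, and creates one extra point of index $\kappa$. It does not change the holonomy in $G_m$. Now compose with $\beta$ as above.

After $b$ repetitions the host has degree $m$. One further composition, without an extra point, supplies adjacent vertices of degree $m$ along the folded sides. The number of new vertices of degree $n$ is congruent to $b+t$, hence even. This is the required triangulation, and the entries cannot be bounded.

## §4.- Configurations with unbounded entries

Let $F$ be a largest entry of $D$; now $F\to\infty$. Let $j^*$ be the most frequent entry $\le5$. It is abundant. If $\mu$ is its multiplicity, Euler's formula shows that at most $15\mu/(L-6)$ entries exceed $L$.

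### 1.-Auxiliary digons

Put $W=7200$. For $2\le j\le5$, a *$j$-unit* is a stack of $j$-bubbles with angles $(W/2,W/2)$. A $1$-unit in the shape of an edge is a stack of leaves with these angles.

There are also $1$-units in the shape of a long diagonal. Insert a leaf in a loop of $[1,1,5,5]$, and cut along the long diagonal joining the vertices of degrees $5$ and $10$. Then stack copies in both directions.

A $j$-unit has $W/(6-j)$ interior vertices, a multiple of $120$.

**Lemma 4.1.** *Let $j\le5$ and $n\ge6$. For each large $T$ there is a digon, called a* filler*, in the shape of an edge or of a long diagonal as desired, whose angles are bounded multiples of $W$. Its interior degrees are $j$ and $n$, each occurring a multiple of $W$ times, and $n$ occurs between $T-O(1)$ and $T$ times.*

*Proof.* It suffices to find stacks with bounded angles whose numbers of $n$'s form an unbounded set with bounded gaps, and then to take $W$ copies. For a special pair, perform steps on $P_j$ and cut.

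Otherwise let $\ell$ be the length of a bar, with $\ell=1$ if $n=6$, and put $P_1=[1,1,4]$. Pair the faces of $P_j$ into rhombi, and subdivide with factor $1+\ell u$. The new vertices form rows of length $\ell u$, which we cover by bars. Cut along an arc starting at an old vertex, the one of degree $4$ if $j=1$.

Up to $O(1)$, the number of $n$'s is proportional to $\varphi(u)=\ell u^2+2u$. We have $\varphi(u+a)+\varphi(u-a)=2\varphi(u)+2\ell a^2$. By the four-square theorem, sums of eight values of $\varphi$ have bounded gaps. Q.E.D.

Let $2\le j\le5$ and let $r$ be a residue modulo $W$. There is a triangulation $Z$ with the following properties. It has $q$ *principal* vertices, which carry the graph of some $P_d$. They have a common degree $d_0\equiv r\pmod j$, with $q(r-d_0)/j$ even. All its other vertices have degree $j$.

To obtain $Z$, take $P_d$ itself, or replace each of its faces by the complement of a face in $P_j$. This gives $d_0=d$ or $d_0=d(j-1)$. The values $d=3,4,5$, for which $q$ is even, cover every case except $j=4$, $r\equiv2\pmod4$. There we use $d=2$, with $d_0\equiv r\pmod8$.

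To *graft* $Z$ on an edge $zz'$, whose ends have degrees divisible by $j$, is to insert $Z$ cut along an edge between principal vertices.

A *socket* is a $j$-bubble if $j\ge3$. If $j=2$, it is a bubble with one more bubble on each of its two inner edges. A socket has equal angles. It has adjacent interior vertices $z,z'$ such that $z$ is adjacent to both ends and $\deg z+\deg z'\equiv0\pmod{2j}$. Its other interior vertices have degree $j$.

The graph of $P_d$ is regular, connected and not bipartite. So signed weights on its edges produce every integer vector with even sum at its vertices. Adding a large constant weight makes all the weights positive.

**Lemma 4.2.** *There is an integer $b\ge2W$, $b\equiv r\pmod W$, with the following property. Let $b\le a_1\le\dots\le a_M$ be congruent to $r$, with $W\mid M$. Then there is a digon, called a* chain*, with interior degrees $a_1,\dots,a_M$ and $j$'s. Its angles are $(W+y,W)$, where $0\le y\le a_M-b$ and $W\mid y$. It has the shape of an edge, or if $j=5$ of a long diagonal if desired. Apart from $(2W+M(b-6))/(6-j)$ of them, its vertices of degree $j$ lie in units on edges.*

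*Proof.* Graft $Z$ on a socket, and stack the result with bubbles to get angles $(W,W)$. Call this a *layer*. Its principal vertices lie on a path ending at $z$. Nest $M/q$ layers, inserting each in a principal edge at the first vertex of the path of the layer around it. The principal vertices then form a single path, which continues to an end of the outermost layer.

The parity conditions above allow us to bring all principal degrees to one large value $b$ by bubbles within the layers. Euler's formula gives the number of $j$'s at this stage.

Put $f_0=0$ and $f_i=a_i-b-f_{i-1}$, so that $0\le f_i\le a_i-b$. Insert units of total angle $f_i$ in the $i$-th edge of the path, and put $y=f_M$. Q.E.D.

### 2.-The case $j^*\ge2$

Let $m$ be the least abundant integer $\ge2$. If $m=5$, then $j^*=5$, and $2,3,4$ are not abundant. So all the digons needed below exist in the shape of every short arc. "Bubble" now means $m$-bubble. There are three subcases.

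(α) Some abundant $n=\kappa m$ has $\kappa\ge2$.

(β) We are not in (α), and some abundant $n$ is not divisible by $m$.

(γ) Only $m$ is abundant.

Fix $L$ much larger than $n$ and than all the numbers $b$ of Lemma 4.2.

In case (γ), hypothesis $(\ast)$ gives $\nu\to\infty$ entries in one class modulo $W$, all tending to infinity. For fixed $T$, either $T$ of them lie in an interval $[a,(1+\nu^{-1/2})a]$, or we can select $T$ of them whose successive ratios tend to infinity and which are all $o(F)$. Call these alternatives *balanced* and *lacunary*. We set aside a large fixed multiple of $W$ of *groups* of such entries, leaving $F$ itself. Each group consists of $q$ consecutive selected entries, where $q$ belongs to the triangulation $Z$ for $m$ and this class.

**Step 1. The core.** Consider each class modulo $W$ with unboundedly many entries $>L$, not counting $F$ and the groups. Keep its largest entry $F_r$ and between $6$ and $W+5$ others. Put the rest in a chain with $j=j^*$, and replace $F_r$ by $F_r-W-y\ge W$. Outside units, the chains use at most half of the entries $j^*$, by the choice of $L$.

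Put all but boundedly many of the entries in $[6,L]$ into fillers. Since $F\to\infty$, Euler's formula shows that we can do so and leave unboundedly many copies of each abundant $j\le5$. Delete these copies in multiples of $W$.

What remains is a core $E$ to which (3) applies; changing $F_r$ by a multiple of $W$ is harmless. Its size is bounded independently of the number of groups.

**Step 2. The skeleton.** Apply Lemma 2.4 with $x_i=n_i/m+O(1)$. Let $e_0$ be an arc of greatest weight; this weight is at least $cF$.

Except in the lacunary case, call an arc *heavy* if its weight tends to infinity. In the lacunary case there are at most $3|E|$ weights and many more groups. So there is a long run of consecutive groups such that every weight is either negligible compared with all of them, or much larger than all of them. The arcs of the second kind are then called heavy. In all cases $e_0$ is heavy.

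Apply Lemma 2.5 to the heavy arcs. Here $\lambda$ is bounded, or negligible compared with the run. In case (β) use the last statement of the lemma.

In cases (α) and (β) we need extra entries $n$. We take a large bounded multiple of $W$ of them, from the deleted entries if $n\le5$, and by shortening a filler otherwise. Small entries released from that filler count as deleted.

Insert the fillers in $e_0$. Insert each chain in a short arc from $F_r$ to a host, with its angle $W+y$ at $F_r$; from now on $F_r$ has its original prescribed degree.

The *deficit* of a host is its prescribed degree minus its present degree, divided by $m$. It equals the sum of the heavy weights at that host, up to $O(\lambda)$. The sum of the deficits is congruent to $t$ modulo $2$.

**Step 3. The degrees of the hosts.** In case (β), insert in each heavy arc as many bubbles as its weight, less a large constant. The deficits become positive and bounded, with even sum. Single bubbles on arcs of the connected graph make them all even. Bubbles on the loops then make them zero.

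In cases (α) and (γ), a *provider* is an extra entry $n$ or a group. It can be used on a heavy arc or at a center.

- In (α), on an arc, insert a bubble and let $z$ be a new vertex adjacent to both ends. At a center, let $z$ be the center. Then $z$ needs $y=\kappa-1$, respectively $y=\kappa-2$, bubbles to reach degree $n$.
- In (γ), on an arc, insert a socket and graft $Z$. At a center $z$, insert a bubble in its edge to a host, and graft $Z$ on an edge from $z$ to a new vertex. Bubbles on principal edges then give the principal vertices the degrees of the group, except that $z$ still needs an even number $y$ of bubbles. In the balanced case $y$ can be any fixed even number $\ge0$. In the lacunary case, arrange the entries increasingly along a path ending at $z$; then $my$ is asymptotic to the largest of them.

These $y$ bubbles go on the edges from $z$ to hosts. On a heavy arc they can be divided between its two ends at will.

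Use one provider at each center. Put providers on every heavy arc, and put all remaining ones on $e_0$. In the lacunary case, take the groups for the centers from the beginning of the run, and those for the arcs from its end.

A provider adds to the sum of the host degrees a multiple of $m$, whose quotient by $m$ has one fixed parity on arcs and the opposite parity at centers. The number of providers is even. So the deficits will now have even sum.

First divide the bubbles of the providers on each heavy arc evenly between its ends. Add bubbles on the arc itself until each end has received its weight, up to $O(1)$. The deficits that remain come from $\lambda$ and from the centers. They are small compared with the total $y$ of every heavy arc. This holds in (α) if there are enough providers, in the balanced case if $y$ is large on the arcs and zero at the centers, and in the lacunary case by our choice within the run. The total $y$ of an arc is in turn negligible compared with its weight.

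Single bubbles on the connected graph make the sum of the deficits even on each component of the heavy arcs. On each heavy arc we can change the two ends by $\pm(1,1)$, by adding or removing a bubble. We can change them by $\pm(1,-1)$, by moving a bubble of a provider. On a component these vectors generate all integer vectors with even sum. The estimates above leave enough room, so all deficits can be made zero.

**Step 4. The small entries.** Take all units in the chains to be $m$-units at first, and collect the bubbles on the heavy arcs into units. Our triangulation now has the degrees $D$, except that the deleted entries $j\ne m$ are missing. By Euler's formula, they are replaced by surplus $m$'s of the same total curvature.

If anything is missing, we are in case (α) or (β). Apart from the entries $m$ allotted in Step 1, only boundedly many vertices of degree $m$ then lie outside units. Step 1 left unboundedly many entries $m$, so the units contain more than the surplus. Exchanging the appropriate numbers of $m$-units for $j$-units gives exactly $D$.

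The triangulation is $p$-free for $p\mid m$, because our insertions do not decrease the holonomy of the skeleton (§1.3). Keep two consecutive bubbles on $e_0$ untouched. They contain two vertices of degree $m$ joined by an edge if $m\ge3$, and by a long diagonal if $m=2$. By Lemma 1.1 we have a solution.

**Step 5. Counting.** The other digons stacked on $e_0$ can be permuted. At least $cF$ of them are units of one type $j_0$. We can arrange that two further digons contain, at bounded distance from a side, an interior vertex of degree $\ne j_0$. If $j_0\ne m$, use two bubbles. If $j_0=m$, use providers, pieces of a filler, or $n$-units.

Placing these two digons at well separated positions among the units gives $cF^2$ different solutions rooted at $F$. In every layer of a chain, the stacked bubbles can be put on either side. So with $K$ layers we get $cF^2\,2^K$ rooted solutions. A solution has only $O(F(1+K))$ corners at vertices of degree $F$. Hence the number of solutions tends to infinity, a contradiction.

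### 3.-The case $j^*=1$

Take $L$ much larger than $W$, and reserve $2W$ entries $1$ for each entry $>L$. Form fillers and delete small entries as in Step 1. Start with $[1,1,4]$, whose vertex $u_0$ of degree $4$ will become $F$.

Let $u_1,u_2,\dots$ stand for the other entries $>L$. Create $u_i$ by inserting a leaf in a loop at $u_{i-1}$. Give $u_i$ a loop by inserting in the edge $u_iu_{i-1}$ a leaf with angle $4$ at $u_i$.

Now work from the last $u_i$ to the first. Fewer than $W$ leaves in the edge $u_iu_{i-1}$, with angle $1$ at $u_i$, correct the degree of $u_i$ modulo $W$. These degrees stay below $L$, and $1$-units on the loops bring them to their prescribed values.

Each of the boundedly many remaining entries in $[2,L]$ is created by a leaf in a loop at $u_0$. It is raised to its value by leaves in its edge to $u_0$. Insert the fillers in a loop at $u_0$.

By Euler's formula, the degree of $u_0$ is now congruent to $F$ modulo $5$. So leaves in this loop complete it. Then exchange units as in Step 4.

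Keep three consecutive leaves with angles $(4,1),(4,1),(1,4)$. Their interior vertices are joined by arcs with $|ad-bc|=4$ and $5$. By Lemma 1.1 we have a solution.

The leaf creating each $u_i$ has two possible directions. The stack on the loop at $u_0$ has at least $cF^2$ arrangements. To see this, reverse leaves if its most frequent units are $1$-units, and otherwise move two leaves among the units. As in Step 5, the number of solutions tends to infinity.

This last contradiction completes the proof of Theorem 0.2. Q.E.D.
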